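\documentclass[journal]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\cut}[1]{\langle #1\rangle}
\newcommand{\Vi}{V_{\infty}}
\newcommand{\Vf}{V^{\mathrm{f}}}
\newcommand{\Xf}{\mathcal{X}^{\mathrm{f}}}
\newcommand{\Jd}{J^{\mathrm{d}}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title{Sharp Performance Bounds for MPC for Tracking}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how much closed-loop performance is lost by model predictive control (MPC) for tracking with prediction horizon $N$ and offset cost weight $\lambda$.
The loss is known to vanish if $N$ and $\lambda$ grow suitably, but only without a rate.
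We show that it is at most of order $\rho^N+(\log\lambda)^2/\lambda$, where $\rho<1$ is given by the cost controllability constant.
For quadratic stage costs the order is $\rho^N+1/\lambda$.
Both orders are attained, so the logarithm cannot be removed in general.
For linear systems with convex constraints and quadratic stage costs, the bound improves to $(\rho^N+1/\lambda)^2$.
The results hold with and without terminal ingredients, need no relation between $N$ and $\lambda$, and yield a transient estimate against all admissible inputs.
\end{abstract}

\begin{IEEEkeywords}
Model predictive control, nonlinear systems, set-point tracking, transient performance, regret
\end{IEEEkeywords}

\section{Introduction}
Model predictive control (MPC) obtains a feedback by repeatedly solving a finite horizon optimal control problem. It thereby treats nonlinear dynamics, constraints and a performance criterion in a single design~\cite{Rawlings2020,Gruene2017}.
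If the setpoint is supplied from outside, it may change or be out of reach, and the optimisation problem may become infeasible.

\emph{MPC for tracking}~\cite{Limon2008} avoids this by letting the optimiser choose the equilibrium to be tracked. An offset cost draws this artificial reference towards the desired one.
Nonlinear versions exist with terminal ingredients~\cite{Limon2018} and without them~\cite{Soloperto2023}; see~\cite{Krupa2024} for a survey.

The price is a loss of performance, because the controller optimises with respect to the artificial reference.
Exact penalties as offset costs restore local optimality~\cite{Ferramosca2009,Limon2018}.
For general offset costs, K\"ohler, Kr\"ugel, Gr\"une, M\"uller and Allg\"ower~\cite{Koehler2023} proved a transient bound. They also showed that the optimal infinite horizon cost is recovered as the horizon $N$ grows, provided that the offset cost has weight $\lambda\ge N$.
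This was carried over to distributed periodic problems in~\cite{Koehler2025}.
Ehmann, K\"ohler and Allg\"ower~\cite{Ehmann2025} treated a scheme without terminal ingredients, for which they require only $\lambda\to\infty$; their transient bound contains a factor $1+O(1/N)$.
The bounds in~\cite{Koehler2023,Ehmann2025} also contain a sum over the closed-loop artificial references, for which no rate is given. To our knowledge, neither the size of the loss nor a closed-loop lower bound is known.

In this paper, we find the order of the loss for both schemes.
On every sublevel set of the optimal cost, and hence on the sets of initial states used in~\cite{Koehler2023,Ehmann2025}, it is
\begin{itemize}
\item $O(\rho^N+\log^2(e\lambda)/\lambda)$ under the assumptions of these papers, with their condition on $\lambda$ reduced to $\lambda\ge1$;
\item $O(\rho^N+1/\lambda)$ for quadratic stage costs;
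\item $O((\rho^N+1/\lambda)^2)$ if, in addition, the system is linear and the constraint set is convex.
\end{itemize}
For every $\rho\in(0,1)$, examples attain the first two bounds up to a constant factor.
In the third, neither the power of $\lambda$ nor the base $\rho$ can be improved.
We further show that $\lambda\to\infty$ is in general necessary for closed-loop optimality, and that a large weight can be harmful if the horizon is too short.

The analysis compares each scheme with its infinite horizon version.
The decay estimate behind the term $\rho^N$ is a standard tool for MPC with a fixed reference~\cite{Gruene2008,Boccia2014,Koehler2021}, and the argument that moves the artificial reference is due to~\cite{Soloperto2023,Koehler2023}.
A second-order bound in the horizon error is known for unconstrained linear-quadratic MPC with a fixed reference~\cite{Li2022}.

\subsection{Notation}
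We write $|\cdot|$ for the Euclidean norm, $|x|_Q^2=x^\top Qx$, and $\mathcal{B}_c(x)$ for the closed ball of radius $c$ around $x$.
For $h\ge0$, let $\cut{h}=\min\{h,1\}$.
For $y\in\mathbb{R}$, let $y_\pm=\max\{\pm y,0\}$.
The letters $c,C$ denote positive constants that may change from line to line. They depend on the problem data, but not on the state, the time, or the parameters $N,\lambda,\eta$ introduced below.
Constants $C_\Gamma$ may also depend on $\Gamma$.

\section{Problem formulation}
We adopt the setting of~\cite{Koehler2023}.
The system is $x(t+1)=f(x(t),u(t))$ with continuous $f:\mathbb{R}^n\times\mathbb{R}^m\to\mathbb{R}^n$, and the constraint is $(x(t),u(t))\in\cZ$ with $\cZ$ compact.
The solution from $x$ under the input sequence $u$ is $x_u(k)$.
For $K\in\mathbb{N}_0\cup\{\infty\}$, the set $\mathbb{U}^K(x)$ contains all sequences of length $K$ with $(x_u(k),u(k))\in\cZ$ for $k<K$.

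The references $r=(x_r,u_r)$ form a compact set $\cR\subseteq\mathrm{int}\,\cZ$ of equilibria.
The target is the minimiser $r_{\mathrm{d}}$ of an offset cost $T$ over $\cR$.
The controller does not use $r_{\mathrm{d}}$, but for the analysis we translate coordinates so that $r_{\mathrm{d}}=0$.
\begin{assumption}\label{a:T}
$T(0)=0$ and $T(r)\ge0$ for all $r\in\cR$.
\end{assumption}

Performance is measured by a stage cost $\ell(x,u,r)\ge0$.
We take $\ell$ and $T$ to be continuous. This is the usual condition for the existence of minimisers, which is presupposed in~\cite{Koehler2023,Ehmann2025}.
Define
\begin{align*}
J_K(x,u,r)&=\sum_{k=0}^{K-1}\ell(x_u(k),u(k),r),\\
\Vi(x,r)&=\min_{u\in\mathbb{U}^\infty(x)}J_\infty(x,u,r)\in[0,\infty],
\end{align*}
where $\min\emptyset=\infty$. The minimum is attained, since $\mathbb{U}^\infty(x)$ is compact in the product topology and $J_\infty$ is lower semicontinuous.
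We abbreviate $\Jd_K(x,u)=J_K(x,u,0)$ and $\Vi(x)=\Vi(x,0)$.
The quantity of interest is the \emph{regret} of a feedback $\mu$,
\begin{equation*}
\cE(x)=\Jd_\infty(x,\mu)-\Vi(x)\ge0 .
\end{equation*}

\section{MPC for tracking}
\subsection{MPC for tracking schemes}
Let $\bar\ell(x,r)=\min\{\ell(x,u,r)\mid(x,u)\in\cZ\}$.
The next three assumptions are \cite[Assm.~2--4]{Koehler2023}; in the third, the quadratic term used there is absorbed by boundedness of $\cR$.
They are required for all $(x,u)\in\cZ$ and $r,\hat r\in\cR$, with positive constants $c_i$.
\begin{assumption}\label{a:bounds}
$c_1|x-x_r|^2\le\bar\ell(x,r)\le c_2|x-x_r|^2$.
\end{assumption}
\begin{assumption}\label{a:compare}
$\ell(x,u,\hat r)\le c_3\ell(x,u,r)+c_4|\hat r-r|^2$.
\end{assumption}
\begin{assumption}\label{a:lip}
$\ell(x,u,\hat r)\le\ell(x,u,r)+c_5|\hat r-r|$.
\end{assumption}

The first scheme uses the terminal ingredients of~\cite[Assm.~5]{Koehler2023}.
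\begin{assumption}\label{a:term}
There are $c_{\mathrm{b}},c_{\mathrm{f}}>0$, a feedback $k_{\mathrm{f}}$, a continuous $\Vf\ge0$ and compact sets $\Xf(r)\supseteq\mathcal{B}_{c_{\mathrm{b}}}(x_r)$ with the following property. For $r\in\cR$, $x\in\Xf(r)$ and $u=k_{\mathrm{f}}(x,r)$, we have $(x,u)\in\cZ$, $f(x,u)\in\Xf(r)$ and
\begin{equation*}
\ell(x,u,r)+\Vf(f(x,u),r)\le\Vf(x,r)\le c_{\mathrm{f}}\bar\ell(x,r).
\end{equation*}
\end{assumption}
Given a horizon $N$ and a weight $\lambda\ge1$, the scheme of~\cite{Koehler2023} solves
\begin{equation}\label{eq:TC}
\begin{aligned}
\min_{u\in\mathbb{U}^N(x),\,r\in\cR}\;&J_N(x,u,r)+\Vf(x_u(N),r)+\lambda T(r)\\
\text{s.t. }\;&x_u(N)\in\Xf(r).
\end{aligned}
\end{equation}
Its feasible set is $\mathcal{X}_N$. As in~\cite{Koehler2023}, a minimiser is assumed to exist on $\mathcal{X}_N$.
The scheme of~\cite{Ehmann2025} has a further parameter $\eta>0$ and solves
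\begin{equation}\label{eq:NT}
\begin{aligned}
\min_{u\in\mathbb{U}^N(x),\,r\in\cR}\;&J_N(x,u,r)+\lambda T(r)\\
\text{s.t. }\;&J_N(x,u,r)\le\eta.
\end{aligned}
\end{equation}
In both cases, the feedback is $\mu(x)=u^*(0)$, where $(u^*,r^*)$ is any minimiser.

We do not tie $\lambda$ to $N$ as in~\cite[Assm.~6]{Koehler2023}.
The next assumption serves to define the rate $\rho$.
\begin{assumption}\label{a:cc}
There are $\gamma>1$ and $\varepsilon>0$ such that $\Vi(x,r)\le\gamma\bar\ell(x,r)$ whenever $r\in\cR$ and $\bar\ell(x,r)\le\varepsilon$.
\end{assumption}
For~\eqref{eq:NT}, this is equivalent to \cite[Assm.~5]{Ehmann2025} by compactness.
For~\eqref{eq:TC}, it is no additional requirement: Assumptions~\ref{a:bounds} and~\ref{a:term} imply it for any $\gamma>1$ with $\gamma\ge c_{\mathrm{f}}$ and $\varepsilon=c_1c_{\mathrm{b}}^2$.
A smaller $\gamma$ may be used if one is available, and for~\eqref{eq:TC} we always take $\varepsilon\le c_1c_{\mathrm{b}}^2$.
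We set
\begin{equation*}
\rho=1-1/\gamma
\end{equation*}
and note that, for all $(x,u)\in\cZ$ and $r\in\cR$,
\begin{equation}\label{eq:key}
\ell(x,u,r)\ge\min\{\varepsilon,\Vi(x,r)/\gamma\}.
\end{equation}

Finally, we use~\cite[Assm.~7]{Koehler2023}.
\begin{assumption}\label{a:ref}
There are $c_6,c_7>0$ such that, for all $r\in\cR$ and $\theta\in[0,1]$, some $\hat r\in\cR$ satisfies $|\hat r-r|\le c_6\theta|r|$ and $T(\hat r)\le T(r)-c_7\theta|r|^2$.
\end{assumption}
Taking $\theta=1$ shows that
\begin{equation}\label{eq:Tlow}
T(r)\ge c_7|r|^2 .
\end{equation}
From now on, Assumptions~\ref{a:T}--\ref{a:ref} are in force, and every statement covers both schemes unless indicated otherwise.
Assumption~\ref{a:term} concerns only~\eqref{eq:TC}, and conditions on $\eta$ concern only~\eqref{eq:NT}.

\subsection{Exponential stability}
We need stability estimates whose constants do not depend on $N$ and $\lambda$.
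For this reason, our Lyapunov function is the infinite horizon value
\begin{equation*}
\Phi(x)=\min_{r\in\cR}\;\Vi(x,r)+\lambda T(r)\;\le\;\Vi(x).
\end{equation*}

We begin with two estimates on sequences.
If $0\le h_{k+1}\le h_k-c\cut{h_k}$ with $c\in(0,1)$, then at most $h_0/c$ terms exceed $1$, and the remaining ones decay geometrically. Hence, for $s\in(0,1]$,
\begin{subequations}\label{eq:sums}
\begin{align}
\textstyle\sum_{k\ge0}\cut{h_k}&\le h_0/c,\label{eq:sum1}\\
\textstyle\sum_{k\ge0}\sqrt{\cut{h_k}}&\le C\big(h_0+\sqrt{h_0}\big),\label{eq:sum2}\\
\min\{k\mid h_k\le s\}&\le C\big(h_0+\log(e/s)\big).\label{eq:hit}
\end{align}
\end{subequations}
The second estimate keeps track of the exact rate (cf.~\cite{Gruene2008,Koehler2021}).
\begin{lemma}\label{l:decay}
Let $u$ be admissible, $r\in\cR$ and $\ell_k=\ell(x_u(k),u(k),r)$.
Suppose that $0\le h_k\le\Vi(x_u(k),r)$, $h_{k+1}\le\max\{h_k-\ell_k,0\}$ and $h_0\le v<\infty$. Then
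\begin{equation*}
h_k\le\rho^{k-v/\varepsilon}\min\{h_0,\gamma\varepsilon\}.
\end{equation*}
\end{lemma}
\begin{proof}
The function $\psi(h)=\rho^{-h/\varepsilon}\min\{h,\gamma\varepsilon\}$ is increasing. It satisfies $\psi(h)\ge h$, because $\rho^{-h/\varepsilon}\ge\exp(h/(\gamma\varepsilon))$.
By~\eqref{eq:key}, $h_{k+1}\le\rho h_k$ if $h_k\le\gamma\varepsilon$, and $h_{k+1}\le h_k-\varepsilon$ otherwise.
In both cases $\psi(h_{k+1})\le\rho\psi(h_k)$. Thus $h_k\le\rho^k\psi(h_0)$.
\end{proof}
The lemma applies to $h_k=\Vi(x_u(k),r)$ along an optimal input.
It also applies to the remaining costs $h_k=\sum_{j=k}^{K-1}\ell_j$ of a minimiser $u$ of $J_K(x,\cdot,r)$ over $\mathbb{U}^K(x)$, since optimality gives $h_k\le\Vi(x_u(k),r)$.
For such a minimiser with $J_K(x,u,r)\le v$, we obtain
\begin{equation}\label{eq:last}
\ell_{K-1}\le\rho^{K-1-v/\varepsilon}\min\{J_K(x,u,r),\gamma\varepsilon\}.
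\end{equation}

Next, we show that both schemes nearly solve the problem defining $\Phi$.
\begin{lemma}\label{l:near}
There are $N_0\ge2$ and $C_0>0$ such that the following holds if $\Phi(x)\le v$, $N\ge v/\varepsilon+N_0$ and $\eta\ge v$.
The MPC problem is feasible at $x$. For each minimiser $(u^*,r^*)$, there is $\tilde u\in\mathbb{U}^\infty(x)$ with $\tilde u(k)=u^*(k)$ for $k\le N-2$ and
\begin{equation}\label{eq:near}
J_\infty(x,\tilde u,r^*)+\lambda T(r^*)\le\Phi(x)+\delta\cut{\Phi(x)},
\end{equation}
where $\delta=C_0\rho^{N-v/\varepsilon}$.
\end{lemma}
\begin{proof}
Choose $N_0\ge2$ with $\gamma\rho^{N_0-1}\le1$. Then
\begin{equation*}
\omega:=\rho^{N-1-v/\varepsilon}\min\{\Phi(x),\gamma\varepsilon\}\le\varepsilon .
\end{equation*}
Let $(\bar u,\bar r)$ attain $\Phi(x)$.

First, consider~\eqref{eq:TC}.
Lemma~\ref{l:decay} gives $\bar\ell(x_{\bar u}(N),\bar r)\le\Vi(x_{\bar u}(N),\bar r)\le\omega\le c_1c_{\mathrm{b}}^2$.
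Hence $x_{\bar u}(N)\in\Xf(\bar r)$, and the optimal value of~\eqref{eq:TC} is at most $\Phi(x)+c_{\mathrm{f}}\omega$.
Let $\tilde u$ be $u^*$ followed by the terminal controller for $r^*$.
The appended part costs at most $\Vf(x_{u^*}(N),r^*)$, so the left side of~\eqref{eq:near} is at most $\Phi(x)+c_{\mathrm{f}}\omega$.

Second, consider~\eqref{eq:NT}.
The truncation of $(\bar u,\bar r)$ is feasible because $\eta\ge v$, so the optimal value is at most $\Phi(x)$.
Moreover, $u^*$ minimises $J_N(x,\cdot,r^*)$ over $\mathbb{U}^N(x)$, since lowering $J_N$ preserves feasibility.
By~\eqref{eq:last}, its last stage cost is at most $\omega$. Therefore $\Vi(x_{u^*}(N-1),r^*)\le\gamma\omega$.
Let $\tilde u$ follow $u^*$ for $N-1$ steps and be optimal for $r^*$ afterwards.
The left side of~\eqref{eq:near} is then at most $\Phi(x)+\gamma\omega$.

In both cases, the error is at most $C_0\rho^{N-v/\varepsilon}\cut{\Phi(x)}$ for a suitable $C_0$.
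\end{proof}

If $\Phi(x)<\infty$, $(x,u)\in\cZ$ and $r\in\cR$, we call $(u,r)$ \emph{$\delta$-optimal at $x$} if
\begin{multline}\label{eq:dopt}
\ell(x,u,r)+\Vi(f(x,u),r)+\lambda T(r)\\ \le\Phi(x)+\delta\cut{\Phi(x)}.
\end{multline}
By~\eqref{eq:near}, the pair $(u^*(0),r^*)$ has this property.
The following lemma uses the candidate reference of~\cite[Prop.~2]{Soloperto2023} and~\cite[Lem.~2]{Koehler2023}, but bounds all of $\Phi$, uniformly in $\lambda$.
\begin{lemma}\label{l:dec}
There are $\delta_0,c_0\in(0,1)$ such that, for $\delta\le\delta_0$, every $\delta$-optimal pair $(u,r)$ at $x$ satisfies
\begin{align}
\Phi(f(x,u))&\le\Phi(x)-c_0\cut{\Phi(x)},\label{eq:dec}\\
\ell(x,u,r)+\ell(x,u,0)+|r|^2&\le C\cut{\Phi(x)}.\label{eq:small}
\end{align}
Furthermore, $\Vi(x)\le C\Phi(x)$ for all $x$.
\end{lemma}
\begin{proof}
Write $a=\ell(x,u,r)$ and $\Phi=\Phi(x)$.
Fix $\theta\in(0,1]$ with $c_4c_6^2\theta^2\max_{r'\in\cR}|r'|^2\le\varepsilon/2$ and $\gamma c_4c_6^2\theta\le c_7/2$, and take $\hat r$ from Assumption~\ref{a:ref}.
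Suppose that $c_3a\le\varepsilon/2$.
Then $\bar\ell(x,\hat r)\le c_3a+c_4c_6^2\theta^2|r|^2\le\varepsilon$ by Assumption~\ref{a:compare}.
Using Assumption~\ref{a:cc} and $\lambda\ge1$, we get
\begin{equation*}
\Phi\le\Vi(x,\hat r)+\lambda T(\hat r)\le\gamma c_3a+\lambda T(r)-\tfrac12c_7\theta|r|^2 .
\end{equation*}
Since $\lambda T(r)\le\Phi+\delta\cut{\Phi}$ by~\eqref{eq:dopt}, it follows that $|r|^2\le C(a+\delta\cut{\Phi})$.
Hence, for some $C_1>0$,
\begin{equation*}
\bar\ell(x,0)\le c_3a+c_4|r|^2\le C_1(a+\delta\cut{\Phi}).
\end{equation*}

Choose $a_0,\delta_0\in(0,1)$ with $c_3a_0\le\varepsilon/2$, $C_1(a_0+\delta_0)\le\varepsilon$ and $\gamma C_1\delta_0\le1/2$.
If $a\le a_0$, then $\cut{\Phi}\le\Vi(x)\le\gamma C_1a+\cut{\Phi}/2$.
If $a>a_0$, then $a\ge a_0\cut{\Phi}$.
Thus $a\ge2c_0\cut{\Phi}$ in all cases, with $2c_0=\min\{a_0,1/(2\gamma C_1)\}$.
Decrease $\delta_0$ so that $\delta_0\le c_0$.
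Then~\eqref{eq:dec} follows from
\begin{equation}\label{eq:step}
a+\Phi(f(x,u))\le\Phi+\delta\cut{\Phi},
\end{equation}
which is a consequence of~\eqref{eq:dopt}.

By~\eqref{eq:Tlow} and~\eqref{eq:dopt}, $a+\lambda c_7|r|^2\le2\Phi$.
Together with Assumption~\ref{a:compare} and boundedness of $\ell$ and $\cR$, this gives~\eqref{eq:small}.

Finally, a $0$-optimal pair exists wherever $\Phi$ is finite.
Applying such pairs repeatedly yields an admissible input. By~\eqref{eq:dec}, \eqref{eq:small} and~\eqref{eq:sum1}, its cost $\Jd_\infty$ is at most $C\Phi(x)$.
\end{proof}

We enlarge $N_0$ so that $C_0\rho^{N_0}\le\delta_0$, and consider parameters with
\begin{equation}\label{eq:range}
\Vi(x)\le v,\quad N\ge v/\varepsilon+N_0,\quad\lambda\ge1,\quad\eta\ge v .
\end{equation}
Along the closed loop from $x$, we write $x(t)$, $u(t)$ and $r(t)$ for the state, input and artificial reference, and $\Phi_t=\Phi(x(t))$.
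\begin{theorem}\label{t:stab}
Let~\eqref{eq:range} hold and $\delta=C_0\rho^{N-v/\varepsilon}$.
Then, for all $t$, the MPC problem is feasible at $x(t)$, the pair $(u(t),r(t))$ is $\delta$-optimal, and $\Phi_{t+1}\le\Phi_t-c_0\cut{\Phi_t}$.
Moreover,
\begin{equation*}
|x(t)|^2\le C(1+v)\Big(1-\frac{c_0}{1+v}\Big)^{t}|x|^2 .
\end{equation*}
\end{theorem}
\begin{proof}
Since $\Phi_0\le v$, the first claims follow by induction from Lemmas~\ref{l:near} and~\ref{l:dec}.
For $h\le v$, we have $\cut{h}\ge h/(1+v)$, so $\Phi_t$ decays at the stated rate.
Assumption~\ref{a:bounds} and~\eqref{eq:Tlow} give $\Phi_t\ge c|x(t)|^2$.
Assumptions~\ref{a:bounds} and~\ref{a:cc} give $\Phi_0\le\Vi(x)\le\max\{\gamma,v/\varepsilon\}c_2|x|^2$.
\end{proof}

\begin{remark}\label{r:sets}
The initial states in~\cite{Koehler2023,Ehmann2025} are covered by~\eqref{eq:range}.
If $x\in\mathcal{X}_{\widetilde N}$, then $\Vi(x,r)\le(\widetilde N+c_{\mathrm{f}})\max\ell$ for some $r$.
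Lemma~\ref{l:dec} with $\lambda=1$ then gives $\Vi(x)\le C(\widetilde N+1)$.
If~\eqref{eq:NT} is feasible at $x$ with parameters $\tilde\eta$ and $\widetilde N>\tilde\eta/\varepsilon$, then some stage cost is below $\varepsilon$.
Hence $\Vi(x,r)\le\tilde\eta+\gamma\varepsilon$ for some $r$, and $\Vi(x)\le C(\tilde\eta+1)$ in the same way.
\end{remark}

\section{Transient performance estimate}
The inequality $\lambda T(r(t))\le2\Phi_t$ only shows that $|r(t)|=O(\lambda^{-1/2})$.
To obtain the correct order, we estimate how much tracking cost can be saved by moving the reference.
The saving is smaller under the following optional condition.
\begin{assumption}\label{a:sqrt}
There is $c_8>0$ such that, for all $(x,u)\in\cZ$ and $r\in\cR$,
\begin{equation*}
\ell(x,u,0)\le\ell(x,u,r)+c_8|r|\big(\sqrt{\ell(x,u,r)}+|r|\big).
\end{equation*}
\end{assumption}
It holds whenever $\sqrt\ell$ is uniformly Lipschitz in $r$, and in particular for $\ell=|x-x_r|_Q^2+|u-u_r|_R^2$.
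We use it only where stated.

\begin{lemma}\label{l:sens}
There is $r_0\in(0,1]$ such that, if $0<|r|\le r_0$ and $h=\Vi(x,r)<\infty$, then
\begin{equation}\label{eq:sens1}
\Vi(x)\le h+C|r|\big(h+\log(e/|r|)\big).
\end{equation}
Under Assumption~\ref{a:sqrt},
\begin{equation}\label{eq:sens2}
\Vi(x)\le h+C|r|\big(h+\sqrt h+|r|\big).
\end{equation}
\end{lemma}
\begin{proof}
Choose $r_0$ with $(c_3+c_4)r_0^2\le\varepsilon$.
Let $(x_k,u_k)$ be an optimal trajectory for $\Vi(x,r)$, with stage costs $\ell_k$, and let $h_k=\Vi(x_k,r)$.
By~\eqref{eq:key}, $h_{k+1}=h_k-\ell_k\le h_k-c\cut{h_k}$, so~\eqref{eq:sums} applies.

Let $M$ be the first index with $h_M\le|r|^2$.
Assumption~\ref{a:compare} gives $\bar\ell(x_M,0)\le(c_3+c_4)|r|^2\le\varepsilon$, and thus $\Vi(x_M)\le C|r|^2$.
Following the trajectory for $M$ steps and then acting optimally for $r_{\mathrm{d}}=0$, we obtain
\begin{equation*}
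\Vi(x)\le h+\sum_{k<M}\big(\ell(x_k,u_k,0)-\ell_k\big)+C|r|^2 .
\end{equation*}
Each summand is at most $c_5|r|$, and $M\le C(h+\log(e/|r|))$ by~\eqref{eq:hit}. This proves~\eqref{eq:sens1}.

For $k<M$, both $\ell_k$ and $|r|^2$ are at most $C\cut{h_k}$.
Under Assumption~\ref{a:sqrt}, the $k$th summand is therefore at most $C|r|\sqrt{\cut{h_k}}$, and~\eqref{eq:sum2} yields~\eqref{eq:sens2}.
\end{proof}

Weighing this saving against the offset cost bounds the artificial reference.
\begin{lemma}\label{l:ref}
Let $(u,r)$ be $\delta$-optimal at $x$ with $\delta\le1$, and write $\Phi=\Phi(x)$. Then
\begin{equation}\label{eq:ref1}
|r|\le C\,\frac{\Phi+\log(e\lambda)}{\lambda}+C\sqrt{\delta\cut{\Phi}/\lambda}.
\end{equation}
Under Assumption~\ref{a:sqrt},
\begin{equation}\label{eq:ref2}
|r|\le C\Big(\frac{1+\Phi}{\lambda}+\delta\Big)\sqrt{\cut{\Phi}}.
\end{equation}
\end{lemma}
\begin{proof}
Let $h=\Vi(x,r)$.
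From~\eqref{eq:dopt}, $h+\lambda T(r)\le\Phi+\delta\cut{\Phi}$.
In particular, $h+\lambda c_7|r|^2\le2\Phi$.
If $|r|>r_0$, this gives $|r|\le C\Phi/\lambda$, which implies both claims. The case $r=0$ is trivial.

Now let $0<|r|\le r_0$. Since $\Phi\le\Vi(x)$,
\begin{equation}\label{eq:balance}
\lambda c_7|r|^2\le\lambda T(r)\le\Vi(x)-h+\delta\cut{\Phi}.
\end{equation}
Recall that $y^2\le py+q$ with $p,q\ge0$ implies $y\le p+\sqrt q$.
For~\eqref{eq:ref1}, we may assume $|r|\ge1/\lambda$. Then~\eqref{eq:sens1} gives $\Vi(x)-h\le C|r|(\Phi+\log(e\lambda))$, and the claim follows from~\eqref{eq:balance}.
Under Assumption~\ref{a:sqrt}, \eqref{eq:sens2} gives $\Vi(x)-h\le C|r|(1+\Phi)\sqrt{\cut{\Phi}}$.
Then~\eqref{eq:ref2} follows from~\eqref{eq:balance} and $\sqrt{\delta/\lambda}\le\delta+1/\lambda$.
\end{proof}

This leads to the first main result.
\begin{theorem}\label{t:main}
There is a constant $C$ such that, for every $x$ with $v=\Vi(x)<\infty$ and all $N,\lambda,\eta$ satisfying~\eqref{eq:range},
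\begin{equation}\label{eq:main1}
\cE(x)\le Cv\rho^{N-v/\varepsilon}+C\,\frac{(v+\log(e\lambda))^2}{\lambda}.
\end{equation}
Under Assumption~\ref{a:sqrt},
\begin{equation}\label{eq:main2}
\cE(x)\le Cv\Big(\rho^{N-v/\varepsilon}+\frac{1+v}{\lambda}\Big).
\end{equation}
In either case, for all $K\in\mathbb{N}_0$,
\begin{multline}\label{eq:transient}
\Jd_K(x,\mu)\le\min_{u\in\mathbb{U}^K(x)}\Jd_K(x,u)\\+\gamma v\rho^{K-1-v/\varepsilon}+\cE(x).
\end{multline}
\end{theorem}
\begin{proof}
Let $\delta$ be as in Theorem~\ref{t:stab}, and put $a_t=\ell(x(t),u(t),r(t))$ and $b_t=\ell(x(t),u(t),0)$.
By Theorem~\ref{t:stab} and~\eqref{eq:sum1}, $\sum_t\cut{\Phi_t}\le Cv$.
Summing~\eqref{eq:step} gives $\sum_ta_t\le v+C\delta v$, and hence
\begin{equation}\label{eq:split}
\cE(x)\le C\delta v+\sum_{t\ge0}(b_t-a_t).
\end{equation}

First, we prove~\eqref{eq:main1}.
Let $\Lambda=v+\log(e\lambda)$, and let $\tau$ be the first time with $\Phi_\tau\le1/\lambda$.
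By~\eqref{eq:hit}, $\tau\le C\Lambda$.
By~\eqref{eq:small} and~\eqref{eq:sum1}, $\sum_{t\ge\tau}b_t\le C\Phi_\tau\le C/\lambda$.
For $t<\tau$, Assumption~\ref{a:lip}, \eqref{eq:ref1} and $\sqrt{\delta\cut{\Phi_t}/\lambda}\le\delta\cut{\Phi_t}+1/\lambda$ give
\begin{equation*}
b_t-a_t\le c_5|r(t)|\le C\Lambda/\lambda+C\delta\cut{\Phi_t}.
\end{equation*}
The sum in~\eqref{eq:split} is thus at most $C\Lambda^2/\lambda+C\delta v$.

Second, under Assumption~\ref{a:sqrt}, \eqref{eq:small} and~\eqref{eq:ref2} give
\begin{equation*}
b_t-a_t\le C|r(t)|\sqrt{\cut{\Phi_t}}\le C\Big(\frac{1+v}{\lambda}+\delta\Big)\cut{\Phi_t}.
\end{equation*}
Summation yields~\eqref{eq:main2}.

Third, let $\sigma=\gamma\rho^{K-1-v/\varepsilon}$. We claim that
\begin{equation}\label{eq:finite}
v\le\min_{u\in\mathbb{U}^K(x)}\Jd_K(x,u)+\sigma v .
\end{equation}
This is trivial if $\sigma\ge1$, which includes $K=0$.
Otherwise, \eqref{eq:last} shows that the last stage cost of a minimiser is at most $\min\{\sigma v/\gamma,\varepsilon\}$.
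By Assumption~\ref{a:cc}, its last step can be replaced by an infinite continuation of cost at most $\sigma v$. This proves~\eqref{eq:finite}.
Since $\Jd_K(x,\mu)\le v+\cE(x)$, \eqref{eq:transient} follows.
\end{proof}

In contrast to~\cite[Thm.~2]{Koehler2023} and~\cite[Thm.~2]{Ehmann2025}, the error terms obtained from~\eqref{eq:main1}--\eqref{eq:transient} involve no closed-loop quantities.
In addition, the competing inputs in~\eqref{eq:transient} need not end near the target.
Note that~\eqref{eq:main2} bounds the \emph{relative} regret $\cE(x)/\Vi(x)$.

\begin{remark}
Suppose that Assumption~\ref{a:sqrt} holds and that $T(r)\ge c|r|$, as for the exact penalties of~\cite{Ferramosca2009,Limon2018}.
If $\lambda\ge C(1+v)$ with $C$ large enough, then $|r(t)|\le r_0$, and~\eqref{eq:sens2} and~\eqref{eq:balance} give $|r(t)|\le C\delta\cut{\Phi_t}$.
By~\eqref{eq:split} and Assumption~\ref{a:lip}, $\cE(x)\le Cv\rho^{N-v/\varepsilon}$.
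For such offset costs, a fixed weight therefore suffices on each sublevel set of $\Vi$.
\end{remark}

\section{Asymptotic performance estimate}
We now fix a level $\Gamma$ and let the parameters grow.
Theorem~\ref{t:main} and~\eqref{eq:finite} immediately give the following.
\begin{corollary}\label{c:asym}
If~\eqref{eq:range} holds with $v=\Gamma$, then, for all $K$,
\begin{equation*}
|\Jd_K(x,\mu)-\Vi(x)|\le C_\Gamma\Big(\rho^K+\rho^N+\frac{\log^2(e\lambda)}{\lambda}\Big).
\end{equation*}
Under Assumption~\ref{a:sqrt}, the logarithm can be omitted.
\end{corollary}
By Remark~\ref{r:sets}, this contains~\cite[Thm.~3]{Koehler2023} and~\cite[Thm.~3]{Ehmann2025}.
The limits in $K$, $N$ and $\lambda$ may be taken at arbitrary relative speeds.
The choice $\lambda=N$ gives a regret of order $\log^2N/N$, whereas $\lambda\ge N^2\rho^{-N}$ gives order $\rho^N$.

Our second main result shows that convexity squares the rate, even though constraints may be active during the transient.
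No convexity of $T$, $\cR$ or the terminal ingredients is needed.
\begin{theorem}\label{t:convex}
Let $f(x,u)=Ax+Bu$, let $\cZ$ be convex, and let $\ell=|x-x_r|_Q^2+|u-u_r|_R^2$ with $Q,R\succ0$.
If~\eqref{eq:range} holds with $v=\Gamma$, then
\begin{equation*}
\cE(x)\le C_\Gamma\big(\rho^N+1/\lambda\big)^2\,\Vi(x).
\end{equation*}
\end{theorem}
\begin{proof}
By~\eqref{eq:main2}, we may assume that $N$ and $\lambda$ both exceed thresholds that depend on $\Gamma$.
Let $H=\mathrm{diag}(Q,R)$ and $\sigma=\rho^N+1/\lambda$.

First, we collect facts on the unconstrained problem.
Assumption~\ref{a:cc} implies that $(A,B)$ is stabilisable.
Let $P\succ0$ be the stabilising solution of the Riccati equation, $F$ the optimal gain and $A_F=A+BF$.
Then $\Vi(x)\ge|x|_P^2$ for all $x$, with equality on a neighbourhood $\mathcal{N}$ of $0$.
Assumption~\ref{a:cc} gives $P\preceq\gamma Q$. Hence $A_F^\top PA_F\preceq P-Q\preceq\rho P$, and $\|A_F^j\|\le C\rho^{j/2}$.
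From $P=Q+A^\top PA_F$ and $RF=-B^\top PA_F$, we get, for all $y,w,e$,
\begin{equation}\label{eq:tele}
y^\top Qe+w^\top RFe=y^\top Pe-(Ay+Bw)^\top PA_Fe .
\end{equation}

Second, we bound the predicted trajectory.
Let $x$ now denote any closed-loop state, $\Phi=\Phi(x)\le\Gamma$, and $(u^*,r)$ the minimiser used at $x$.
Let $\zeta_k=(x_k,u_k)$ be the trajectory generated by $\tilde u$ from Lemma~\ref{l:near}, and $g_k=\sum_{j\ge k}|\zeta_j-r|_H^2$.
By~\eqref{eq:near}, $g_0\le\Vi(x,r)+\delta\cut{\Phi}$, and therefore $g_k\le\Vi(x_k,r)+\delta\cut{\Phi}$ for all $k$.
Thus Lemma~\ref{l:decay} applies to $h_k=\max\{g_k-\delta\cut{\Phi},0\}$, with $h_0\le\Phi$.
Together with~\eqref{eq:ref2} and $\delta\le C_\Gamma\rho^N$, this gives, for $k\le N$,
\begin{equation}\label{eq:plan}
|\zeta_k-r|\le C_\Gamma\rho^{k/2}\sqrt\Phi,\qquad|r|\le C_\Gamma\sigma\sqrt\Phi .
\end{equation}
Consequently, there is $M\ge1$, depending only on $\Gamma$, such that for $N$ and $\lambda$ large enough we have $x_M\in\mathcal{N}$, $\zeta_k\in\mathrm{int}\,\cZ$ for $M\le k\le N$, and $L:=N-1-n\ge M$.

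Third, we express the loss in one step.
Let $\zeta_k^\circ=(x_k^\circ,u_k^\circ)$ be an optimal trajectory for $\Vi(x)$, which is finite by Lemma~\ref{l:dec}.
Put $d_k=\zeta_k-\zeta_k^\circ$ for $k<M$ and $e_M=x_M-x_M^\circ$.
On tuples of $M$ state-input pairs and a final state, use the inner product
\begin{equation*}
(\zeta,d)=\sum_{k<M}\zeta_k^\top Hd_k+x_M^\top Pe_M
\end{equation*}
with norm $\|\cdot\|$.
Then $\Vi(x)\ge\|\zeta-d\|^2$. Since $x_M\in\mathcal{N}$, also $\ell(x,u_0,0)+\Vi(x_1)\le\|\zeta\|^2$. Hence
\begin{equation}\label{eq:resid}
\begin{aligned}
\Delta(x)&:=\ell(x,u_0,0)+\Vi(x_1)-\Vi(x)\\&\le2(\zeta,d)-\|d\|^2 .
\end{aligned}
\end{equation}

Fourth, we use optimality of $u^*$.
Extend $d$ as a trajectory of the linear system by $d_k=(e_k,Fe_k)$ and $e_{k+1}=A_Fe_k$ for $M\le k<L$.
This trajectory starts in the zero state, so $e_L$ lies in the reachable subspace.
It can therefore be continued for $n$ steps to $e_{N-1}=0$, with
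\begin{equation}\label{eq:dend}
|e_L|+|d_k|\le C|e_L|\le C_\Gamma\rho^{N/2}\|d\|,\quad L\le k\le N-2 .
\end{equation}
For small $\theta>0$, the pairs $\zeta_k-\theta d_k$ lie in $\cZ$. For $k<M$ this follows from convexity, and for $M\le k\le N-2$ from $\zeta_k\in\mathrm{int}\,\cZ$.
They form a trajectory from $x$ to $x_{N-1}$.
Completed by $u^*(N-1)$ and with the same $r$, this trajectory cannot have a lower cost than $u^*$, in either scheme.
Differentiating at $\theta=0$ gives
\begin{equation*}
\sum_{k=0}^{N-2}(\zeta_k-r)^\top Hd_k\le0 .
\end{equation*}
Since $\zeta_k-r$ is a trajectory of the linear system, \eqref{eq:tele} shows that the terms with $M\le k<L$ sum to $(x_M-x_r)^\top Pe_M-(x_L-x_r)^\top Pe_L$.
With~\eqref{eq:plan} and~\eqref{eq:dend}, it follows that
\begin{align*}
(\zeta-r,d)&\le(x_L-x_r)^\top Pe_L-\sum_{k=L}^{N-2}(\zeta_k-r)^\top Hd_k\\
&\le C_\Gamma\rho^N\sqrt\Phi\,\|d\|,
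\end{align*}
where $r$ is read as a constant trajectory.
Also $(r,d)\le C_\Gamma|r|\,\|d\|$.
Thus $(\zeta,d)\le C_\Gamma\sigma\sqrt\Phi\,\|d\|$, and maximising the right side of~\eqref{eq:resid} over $\|d\|$ gives $\Delta(x)\le C_\Gamma\sigma^2\Phi(x)$.

Finally, summing along the closed loop gives $\cE(x(0))\le\sum_t\Delta(x(t))$. Moreover, $\sum_t\Phi_t\le(1+\Gamma)\sum_t\cut{\Phi_t}\le C_\Gamma\Vi(x(0))$.
\end{proof}

\section{Examples: Sharpness of the estimates}
We first show that Theorem~\ref{t:main} gives the exact worst-case order in $N$ and $\lambda$.
The system below has to choose between two manoeuvres of almost equal cost. Both the finite horizon and the artificial reference bias this choice towards the more expensive one.
\begin{theorem}\label{t:lower}
For every $\rho\in(0,1)$, there are two problems that satisfy Assumptions~\ref{a:T}--\ref{a:ref} with $\gamma=1/(1-\rho)$, and constants $c,\lambda_0>0$, with the following property.
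For all $N\ge2$, $\lambda\ge\lambda_0$ and $\eta\ge25$, there is $x\in\mathcal{X}_1$ with $1\le\Vi(x)\le25$ such that both schemes have
\begin{equation*}
\cE(x)\ge c\big(\rho^N+\log^2(e\lambda)/\lambda\big)
\end{equation*}
in the first problem, and $\cE(x)\ge c(\rho^N+1/\lambda)$ in the second.
The second problem has a quadratic stage cost.
\end{theorem}
\begin{proof}
First, we define the problems.
Let $a=\sqrt\rho$, $\kappa=\gamma^{-1/2}$ and $\chi(z)=\min\{1,(z-2)_+\}$.
The state is $x=(y,z)$, the input is scalar, and
\begin{equation*}
y^+=ay+\kappa\chi(z)(u+\tfrac32),\qquad z^+=u .
\end{equation*}
With $D=[-4,4]\times[-2,2]$, the set $\cZ$ is the union of $D\times[-2,2]$ and
\begin{equation*}
\{(0,3+\xi,u)\mid\xi\in[0,1],\ u\in\{-2,1+\xi\}\}.
\end{equation*}
The references are $r=(0,s,s)$ with $|s|\le1$, and $T(r)=s^2$.
The stage cost is
\begin{align*}
\ell&=q(y,s)+(z-s)^2+(u-s)^2,\\
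q(y,s)&=y^2-\beta\min\{|s|,y_+^2/2\},
\end{align*}
with $\beta=1$ in the first problem and $\beta=0$ in the second.

Second, we check the assumptions.
Since $y^2/2\le q\le y^2$ and $q$ is Lipschitz in $s$, Assumptions~\ref{a:T}--\ref{a:lip} hold.
Assumption~\ref{a:ref} holds with $\hat r=(1-\theta)r$.
The set $D$ is invariant, and on $D$ the input does not affect $y$.
Hence $u\equiv s$ is optimal there, and
\begin{equation*}
\Vi(x,r)=(z-s)^2+\sum_{k\ge0}q(a^ky,s),\qquad x\in D .
\end{equation*}
Because $q(ay,s)\le\rho q(y,s)$, this is at most $\gamma\bar\ell(x,r)$.
Outside $D$, we have $\bar\ell\ge4$. So Assumption~\ref{a:cc} holds with $\varepsilon=1/2$.
Assumption~\ref{a:term} holds with $\Xf(r)=D$, $k_{\mathrm{f}}=s$, $c_{\mathrm{b}}=1$, $c_{\mathrm{f}}=\gamma+1$, and $\Vf$ equal to the right side above plus $y_-^2$.

Third, we compare the two inputs admissible at $x=(0,z_0)$, where $z_0=3+\xi$.
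Either input $u$ leads into $D$, with $y_k=\kappa a^{k-1}(u+\frac32)$ for $k\ge1$.
The least value of $\Jd_\infty$ with first input $u$ is
\begin{equation*}
W(u)=z_0^2+2u^2+(u+\tfrac32)^2 .
\end{equation*}
Thus $W(1+\xi)-W(-2)=9\xi+3\xi^2\in[9\xi,12\xi]$, and $\Vi(x)=W(-2)\in[1,25]$.
The least MPC objective with first input $u$ and reference $s$ is
\begin{equation*}
W(u)-2(z_0+2u)s+(\lambda+3)s^2-\beta G(u,s)+E(u).
\end{equation*}
Here $G(u,s)=\sum_k\min\{|s|,(y_k)_+^2/2\}$.
For~\eqref{eq:TC}, the sum runs over $k\ge1$ and $E(u)=(y_N)_-^2$.
For~\eqref{eq:NT}, it runs over $1\le k\le N-1$ and $E(u)=-\rho^{N-1}(u+\frac32)^2$.
In both cases,
\begin{equation*}
E(-2)-E(1+\xi)\ge\kappa^2\rho^{N-1}/4 .
\end{equation*}

For $u=-2$, we have $G=0$ and $|z_0+2u|\le1$. For every $s$, the objective is therefore at least
\begin{equation}\label{eq:optA}
W(-2)+E(-2)-\frac{1}{\lambda+3}.
\end{equation}
For $u=1+\xi$, we have $z_0+2u\ge5$. Choose
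\begin{equation*}
j=\min\Big\{N-1,\Big\lfloor\frac{\log\lambda}{2\log(1/\rho)}\Big\rfloor\Big\},\qquad s=\frac{5+\beta j/2}{\lambda+3}.
\end{equation*}
For $1\le k\le j$, we have $y_k^2\ge\kappa^2\lambda^{-1/2}$.
If $\lambda_0$ is large enough, independently of $N$ and $\xi$, then $s\le\kappa^2\lambda^{-1/2}/2\le1$, and so $G\ge js$.
The objective is then at most
\begin{equation}\label{eq:optB}
W(1+\xi)+E(1+\xi)-\frac{(5+\beta j/2)^2}{\lambda+3}.
\end{equation}
The value~\eqref{eq:optA} exceeds~\eqref{eq:optB} by at least $b-12\xi$, where
\begin{equation*}
b=\frac{\kappa^2\rho^{N-1}}{4}+\frac{24+\beta j^2/4}{\lambda+3}.
\end{equation*}

Finally, take $\xi=b/13$, which lies in $(0,1]$ for large $\lambda_0$.
Then~\eqref{eq:optB} is strictly smaller than~\eqref{eq:optA}.
For~\eqref{eq:NT}, it is also smaller than $W(-2)\le\eta$, so the candidate is feasible.
Hence both schemes apply $u=1+\xi$, and $\cE(x)\ge9\xi=9b/13$.
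This proves the claim for $\beta=0$.
For $\beta=1$, either $j<N-1$ and $1+j^2\ge c\log^2(e\lambda)$, or $j=N-1$ and $\rho^{N-1}\ge\lambda^{-1/2}\ge c\log^2(e\lambda)/\lambda$.
In both cases, $b\ge c(\rho^N+\log^2(e\lambda)/\lambda)$.
\end{proof}

These are worst-case statements. The constraint set is not convex and, for $\beta=1$, the stage cost is not smooth.
The next example concerns the convex case.
For $a=b=1$, its dynamics and costs are those of~\cite[Ex.~1]{Koehler2023}, where only the open-loop reference is studied.

\begin{example}\label{ex:lq}
Let $x^+=ax+bu$ with $a\in(0,1]$ and $b>0$.
Take $r=(s,(1-a)s/b)$ with $|s|\le1$, $T(r)=s^2$, $\ell=(x-s)^2+(u-u_r)^2$, and let $\cZ$ be a large box.
Define
\begin{equation*}
p_{j+1}=1+\frac{a^2p_j}{1+b^2p_j},\qquad F(p)=-\frac{abp}{1+b^2p},
\end{equation*}
and let $P$ be the positive fixed point of the recursion.
Assumption~\ref{a:cc} holds with $\gamma=P$, so $\rho=a^2/(1+b^2P)$.
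For~\eqref{eq:TC}, take $\Vf=p_0(x-s)^2$ with $p_0\ge P$, $k_{\mathrm{f}}=u_r+F(P)(x-s)$, and a small interval around $s$ as terminal set.
For~\eqref{eq:NT}, set $p_0=0$.

For small $|x|$, uniformly in $N$ and $\lambda$, all constraints are inactive.
Then the optimal reference is $s^*=p_Nx/(p_N+\lambda)$, and $\cE(x)\ge(1+b^2P)(\mu(x)-F(P)x)^2$ with
\begin{multline}\label{eq:lq}
\mu(x)-F(P)x=\big(F(p_{N-1})-F(P)\big)(x-s^*)\\
+\big((1-a)/b-F(P)\big)s^* .
\end{multline}
The coefficient of $s^*$ in the last term is positive.
With $\alpha=\rho/(1+b^2P)$, we have
\begin{equation*}
p_{j+1}-P=\alpha\,\frac{1+b^2P}{1+b^2p_j}\,(p_j-P).
\end{equation*}
Since $p_j\to P$ geometrically, $|p_j-P|$ is of exact order $\alpha^j$ if $p_0\ne P$.
Now~\eqref{eq:lq} gives the following.
\begin{itemize}
\item If $p_0=P$, then $\cE(x)\ge cx^2/\lambda^2$ for every $N$.
\item If $p_0>P$, then $\liminf_{\lambda\to\infty}\cE(x)\ge c\alpha^{2N}x^2$.
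\item If $p_0=0$, both terms in~\eqref{eq:lq} have the sign of $x$, and $\cE(x)\ge c(\alpha^N+1/\lambda)^2x^2$.
\end{itemize}
For fixed $\rho$, letting $b\to0$ with $a^2=\rho(1+b^2\gamma)$ gives $\alpha\to\rho$.
Hence neither the power of $\lambda$ nor the base $\rho$ in Theorem~\ref{t:convex} can be improved.
Moreover, if $x\neq0$ and $N\to\infty$ with $\lambda$ bounded, then~\eqref{eq:lq} stays away from zero for every $p_0$.
Thus $\lambda\to\infty$ is necessary for recovering the optimal closed-loop cost.
\end{example}

Lastly, the lower bound on $N$ in~\eqref{eq:range} cannot be replaced by feasibility of~\eqref{eq:TC}.
\begin{example}
With $\chi$ as above, let $x=(p,z)$ and
\begin{equation*}
p^+=\chi(p+1)\,p\min\{1,1-u\},\qquad z^+=z+u .
\end{equation*}
Let $\cZ$ be the union of $[-1,1]\times[-6,6]\times[-1,1]$ and
\begin{equation*}
\{(2+\xi,z,u)\mid\xi\in[0,1],\ |z|\le6,\ u\in\{-\xi,1\}\}.
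\end{equation*}
Take $r=(0,s,0)$ with $|s|\le3$, $T(r)=s^2$, $\ell=p^2+(z-s)^2+u^2$ and $\Vf=3p^2+2(z-s)^2$.
The terminal set is the union of $\{|p|\le1,\,|z-s|\le2\}$, where $k_{\mathrm{f}}=(s-z)/2$, and $\{2\le p\le3,\,|z-s|\le1\}$, where $k_{\mathrm{f}}=1$.
Substitution verifies Assumptions~\ref{a:T}--\ref{a:sqrt}, with $c_{\mathrm{b}}=1$ and $c_{\mathrm{f}}=3$.

Let $N=1$, $\lambda\ge44$, $\xi=44/\lambda$, and consider a state $(2+\xi,z)$ with $z\in[2,3]$.
The input $u=1$ forces $s\ge z-1$, so the objective is at least $\lambda(z-1)^2$.
The input $u=-\xi$ leaves $p$ unchanged and permits $s=z-1-\xi$. Its objective is at most
\begin{equation*}
43+\lambda(z-1-\xi)^2\le43+\lambda(z-1)^2-\lambda\xi<\lambda(z-1)^2 .
\end{equation*}
Starting from $x=(2+\xi,3)\in\mathcal{X}_1$, the closed loop therefore keeps $p\ge2$ for at least $1/\xi$ steps, and $\Jd_\infty(x,\mu)\ge\lambda/11$.
Since $\Vi$ is bounded on $\mathcal{X}_1$ by Remark~\ref{r:sets}, the worst-case regret on $\mathcal{X}_1$ grows at least linearly in $\lambda$.
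\end{example}

\end{document}
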